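\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}

\title{The uniqueness property for valued function fields of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

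\begin{document}

\setcounter{tocdepth}{1}
\maketitle

\begin{abstract}
We prove that over a henselian valued field, every finite non-empty set of constant reductions of a function field, of any transcendence degree, is the set of all extensions of one Gauss valuation.
The same holds over a global field of constants.
Over a discretely valued field of residue characteristic zero, we show that the only obstruction lies in the Chow group of zero-cycles, and that a smooth projective variety is unobstructed over all such fields exactly when its $\CH_0$ is trivial.
The tools are a Zariski local form of Noether's normalization lemma over an arbitrary base and a moving lemma for {\em effective} zero-cycles.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

Since Deuring \cite{Deu42}, the reduction of algebraic varieties has been studied through valuations of their function fields.
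Let $(K,v)$ be a valued field and $F/K$ a finitely generated extension of transcendence degree $n\ge 1$.
An extension of $v$ to $F$ is called a {\em constant reduction} if its residue field has transcendence degree $n$ over that of $v$.
When $v$ is discrete, one should think of the irreducible components of the special fibers of normal models of $F$.

The basic examples come from transcendence bases $t=(t_1,\dots ,t_n)$.
The field $K(t)$ carries the Gauss valuation $\sum a_It^I\mapsto \min _I v(a_I)$, and its extensions to $F$ form a finite set $V_t$ of constant reductions.
Every finite set of constant reductions is contained in some $V_t$.
The problem is whether $t$ can be chosen so that no other valuation appears.

\begin{Definition}
A finite non-empty set $V$ of constant reductions has the {\em uniqueness property} if $V=V_t$ for some transcendence basis $t$ of $F/K$.
We say $F/K$ has the uniqueness property if every such $V$ does.
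\end{Definition}

Over an excellent discrete valuation ring, $V$ has this property if and only if $F$ has a normal {\em projective} model whose special fiber has exactly the members of $V$ as its components (Lemma \ref{Lem:projective}).

\medskip

For $n=1$ the problem has been understood for thirty years.
The property holds over henselian fields by Polzin \cite{Pol88} and Green-Matignon-Pop \cite{GMP90}, and for $F=K(x)$ over fields of rank one by Matignon-Ohm \cite{MO90}.
For discrete valuations it amounts to contracting components of a relative curve, which is not always possible over a non-henselian base \cite[\S 6.7]{BLR90}.
Green, Matignon and Pop \cite{GMP95} related the general case to the {\em local Skolem property}, which global fields enjoy by Rumely's theorem \cite{Rum86,MB89}.

These arguments rest on linear systems on a curve, and I know of no corresponding result for $n\ge 2$.
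Viewing $F$ as a curve over $K(t_1,\dots ,t_{n-1})$ does not help directly, because the Gauss valuation is not henselian.
The closest results are of two kinds.
Finite maps to $\bbP^n$ over a base are constructed in \cite{CMPT17,GLL15}, starting from a projective model that is already given.
The normalization theorems of Levine \cite[Th.\ 10.2.2]{Lev06}, Kai \cite[\S 4]{Kai} and Deshmukh-Hogadi-Kulkarni-Yadav \cite{DHKY21} do remove unwanted components, but only after passing to a Nisnevich neighborhood, which replaces $F$ by a finite extension.

In this paper we treat every $n$, keeping $F$ fixed.

\subsection*{Henselian and global fields}

\begin{Theorem}[{\em see} Theorems \ref{Th:henselian} and \ref{Th:global}]\label{Th:intro-main}
A finitely generated extension $F/K$ of any transcendence degree $n\ge 1$ has the uniqueness property in each of the following cases:
\begin{enumerate}[(1)]
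\item $(K,v)$ is henselian, of arbitrary rank and characteristic;
\item $K$ is a global field, $v$ is a non-archimedean place, and $K$ is algebraically closed in $F$.
\end{enumerate}
\end{Theorem}

\subsection*{The role of zero-cycles}

Over other fields there is an obstruction, and we determine it.
Suppose $K$ has characteristic zero and $v$ is discrete, with valuation ring $R$ and infinite perfect residue field.
Let $\bar{R}\subset \bar{K}$ be the ring of an extension of $v$ to an algebraic closure.
Let $F$ be the function field of a smooth projective geometrically connected variety $X$ over $K$.
Given $V$, choose a regular affine flat $R$-scheme $U$ of finite type whose generic fiber is open in $X$ and whose special fiber has the members of $V$ as its pairwise disjoint components.

\begin{Theorem}[{\em see} Theorem \ref{Th:criterion}]\label{Th:intro-criterion}
The set $V$ has the uniqueness property if and only if there is an effective zero-cycle supported in $U(\bar{R})$ whose reduction meets every component of the special fiber and whose class in $\CH_0(X_{\bar{K}})\otimes \bbQ$ is Galois invariant.
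\end{Theorem}

The last condition is vacuous when $\CH_0(X_{\bar{K}})\otimes \bbQ =\bbQ$.
For example, take a rationally connected fibration over a complex curve and any prime divisor $E$, on any birational model, lying over a point $b$ of the curve.
Then the fibration has a projective birational model whose fiber over $b$ is supported on the transform of $E$ alone.
There is also a converse.

\begin{Theorem}[{\em see} Theorem \ref{Th:CH0}]\label{Th:intro-CH0}
Let $X$ be a smooth projective geometrically connected variety of positive dimension over a field $k_0$ of characteristic zero.
The following are equivalent.
\begin{enumerate}[(i)]
\item $\CH_0(X_\Omega )\otimes \bbQ =\bbQ$ for every algebraically closed field $\Omega \supset k_0$.
\item $K(X)/K$ has the uniqueness property for every field $K\supset k_0$ with a discrete valuation trivial on $k_0$.
\end{enumerate}
\end{Theorem}

Thus Bloch's conjecture for complex surfaces with $p_g=q=0$ is equivalent to a statement about extensions of Gauss valuations.
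Note that we say nothing about valued fields which are neither henselian nor discrete.

\subsection*{Noether's normalization along a finite subscheme}

All the transcendence bases above are produced by the next result.
Its point is that $U'$ is a Zariski open subset, although the base is arbitrary.

\begin{Theorem}[Theorem \ref{Th:Noether}]\label{Th:intro-Noether}
Let $U\to S$ be a morphism of finite type of affine schemes, and let $Z\subset U$ be a closed subscheme which is defined by $n$ equations and is finite over $S$.
Then some open neighborhood $U'$ of $Z$ is finite over an open neighborhood of the zero section of $\bbA^n_S$.
\end{Theorem}

\subsection*{Moving lemma for effective zero-cycles}

It is classical that two rationally equivalent effective zero-cycles are joined by a rational curve in a symmetric power after one {\em adds} the same effective cycle to both \cite{Mum69}.
This is of no use to us, since the added cycle need not lie in $U(\bar{R})$.
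We show that one may {\em multiply} instead.

\begin{Theorem}[{\em see} Theorem \ref{Th:moving}]\label{Th:intro-moving}
Let $x_1,\dots ,x_s$ be rationally equivalent non-zero effective zero-cycles on a smooth connected projective variety of positive dimension over an algebraically closed field of characteristic zero.
Then for some $M\ge 1$, the cycles $Mx_1,\dots ,Mx_s$ are members of a single family of effective zero-cycles parametrized by an open subset of $\bbA^1$.
\end{Theorem}

\subsubsection*{Organization of the paper}

In \S \ref{Sec:prelim} we translate valuations into models.
Theorem \ref{Th:intro-Noether} is proved in \S \ref{Sec:Noether}; it reduces the uniqueness property to finding a suitable subscheme which is finite over the valuation ring.
In \S \ref{Sec:special} we find one over henselian and global fields.
The moving lemma is proved in \S \ref{Sec:moving}, which is independent of the preceding sections, and the two tools are combined in \S \ref{Sec:general} to prove Theorem \ref{Th:intro-criterion}.
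The last section \S \ref{Sec:converse} contains the proof of Theorem \ref{Th:intro-CH0}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{Sec:prelim}

Let $(K,v)$ be a valued field with valuation ring $R$ and residue field $k$, and let $F/K$ be finitely generated of transcendence degree $n\ge 1$.
A valuation $w$ is identified with its ring $\cO_w$, and its residue field is written $\kappa (w)$.

\subsection{Constant reductions}

An extension $w$ of $v$ lies in $V_t$ if and only if $t_1,\dots ,t_n$ belong to $\cO_w$ and have algebraically independent residues over $k$.

By Abhyankar's inequality, the value group of a constant reduction is torsion modulo that of $v$.
Hence none of its non-zero convex subgroups meets $v(K^*)$ trivially, and the rings of two distinct constant reductions are incomparable.
We can therefore apply the following fact \cite[VI, \S 7, no.\ 1]{Bou}:
if $V$ is a finite set of pairwise incomparable valuations of $F$, then $\bigcap _{w\in V}\cO_w$ has fraction field $F$ and the map
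\begin{equation}\label{Eq:approximation}
\bigcap _{w\in V}\cO_w\to \prod _{w\in V}\kappa (w)
\end{equation}
is surjective.

\subsection{Affine models}

\begin{definition}
A {\em model} of $F$ is a scheme $U=\Spec (A)$, where $A\subset F$ is a finitely generated $R$-algebra with fraction field $F$.
We write $V(U)$ for the set of extensions $w$ of $v$ such that $A\subset \cO_w$ and the image of $A$ in $\kappa (w)$ has transcendence degree $n$ over $k$.
\end{definition}

Every irreducible component of the special fiber $U_k$ has dimension $n$ \cite[IV${}_3$ 14.3.10]{EGA}.
So $V(U)$ consists of the extensions of $v$ centered at generic points of $U_k$, and each generic point is such a center.
In particular $V(U')=V(U)$ for every non-empty affine open subset $U'$ which meets all the components of $U_k$.

\begin{lemma}\label{Lem:model}
Every finite non-empty set $V$ of constant reductions equals $V(U)$ for some model $U$.
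\end{lemma}

\begin{proof}
By \eqref{Eq:approximation} there are $\tau _1,\dots ,\tau _n\in \bigcap _{w\in V}\cO_w$ with algebraically independent residues in every $\kappa (w)$, $w\in V$.
Thus $V\subset V_\tau$.
By \eqref{Eq:approximation} for $V_\tau$, there is $c\in F$ which is a unit at each member of $V$ and lies in the maximal ideal of each member of $V_\tau \setminus V$.
Let $A$ be generated over $R$ by the $\tau _i$, by $1/c$, and by finitely many elements of $\bigcap _{w\in V}\cO_w$ which generate $F/K$.
Then $V(\Spec A)\cap V_\tau =V$.

Choose a polynomial $g$ over $R$ whose reduction is non-zero and vanishes on the images under $\tau$ of those components of $\Spec (A\otimes k)$ which do not dominate $\bbA^n_k$.
The element $g(\tau )$ is a unit at every member of $V_\tau$, and $U=\Spec (A[1/g(\tau )])$ satisfies $V(U)\subset V_\tau$.
Hence $V(U)=V$.
\end{proof}

\subsection{The discrete case}\label{Sec:discrete}

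In this subsection $R$ is an excellent discrete valuation ring.
[Excellence is automatic if $K$ has characteristic zero or is a global field.]

We call a model $U$ a {\em regular model} if $U$ is regular and the irreducible components of $U_k$ are pairwise disjoint.
The rings $\cO_w$ for $w\in V(U)$ are then the local rings at the generic points of $U_k$.

Every $V$ as in Lemma \ref{Lem:model} comes from a regular model.
Indeed, normalization does not change $V(U)$; a normal model is regular near the generic points of $U_k$; and every neighborhood of these finitely many points contains a principal one.
If $X$ is a given $K$-variety with function field $F$, we can shrink $U$ further so that $U_K$ is open in $X$.

\begin{lemma}\label{Lem:projective}
The set $V$ has the uniqueness property if and only if there is a normal projective flat $R$-scheme $\cX$ with function field $F$ such that the local rings at the generic points of $\cX_k$ are exactly the $\cO_w$, $w\in V$.

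If so, $\cX$ and any regular model $U$ with $V(U)=V$ have a common open subscheme which contains the generic points of both special fibers.
\end{lemma}

\begin{proof}
If $V=V_t$, let $\cX$ be the normalization in $F$ of the projective space $\bbP^n_R$ with affine coordinates $t$.

Conversely, given $\cX$, choose $n+1$ forms of the same degree without common zero on $\cX_k$ and lift them to $R$.
They define a finite morphism $\cX \to \bbP^n_R$.
The points above the generic point of $\bbP^n_k$ are the generic points of $\cX_k$, so the affine coordinates $t$ satisfy $V_t=V$.

For the last assertion, the birational map between $\cX$ and $U$ identifies the local rings at the points in question, so it is an isomorphism near them.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Noether's normalization along a finite subscheme}\label{Sec:Noether}

\begin{theorem}\label{Th:Noether}
Let $U\to S$ be a morphism of finite type of affine schemes.
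Let $f_1,\dots ,f_n\in \cO(U)$, and assume that their zero scheme $Z$ is finite over $S$.
Then there are an open neighborhood $U'$ of $Z$, an open neighborhood $T\subset \bbA^n_S$ of the zero section, and a finite $S$-morphism
\begin{equation*}
t\colon U'\to T
\end{equation*}
such that the inverse image of the zero section is $Z$ as a set.
\end{theorem}

\begin{remark}\label{Rem:shrink}
Suppose $t$ is given, and let $U''$ be any open neighborhood of $Z$.
The set $T\setminus t(U'\setminus U'')$ is open and contains the zero section.
It therefore contains a principal open subset $D(g)\subset \bbA^n_S$ with $g=1$ on the zero section.
Restricting to it, we may assume that $T=D(g)$ and that $U'$ is affine and contained in $U''$.
\end{remark}

\subsection{One equation}

The following is the familiar contraction of a relative curve by a horizontal divisor, cf.\ \cite[\S 6.7]{BLR90}.
We take the cohomological argument from Kai \cite[\S 4]{Kai}, whose treatment is a variant of Levine's \cite{Lev06}.

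\begin{lemma}\label{Lem:one-equation}
Theorem \ref{Th:Noether} holds if $n=1$, $S$ is noetherian and $f_1$ is not a zero divisor.
\end{lemma}

\begin{proof}
Let $\bar{U}$ be a projective $S$-scheme containing $U$ as an open subscheme.
Being finite over $S$, the scheme $Z$ is closed in $\bar{U}$, so it is an effective Cartier divisor on $\bar{U}$.
As $Z$ is affine, the maps
\begin{equation*}
H^1(\bar{U},\cO((m-1)Z))\to H^1(\bar{U},\cO(mZ))
\end{equation*}
are surjective.
These are finitely generated modules over a noetherian ring, so the maps are bijective for large $m$.
For such an $m$, the restriction map $H^0(\bar{U},\cO(mZ))\to H^0(Z,\cO(mZ)|_Z)$ is surjective.

Let $s_0$ lift the generator $f_1^{-m}$ of $\cO(mZ)|_Z$, and let $s_1$ be the canonical section of $\cO(mZ)$.
They have no common zero, and so they define a proper morphism $t=s_1/s_0\colon \bar{U}\to \bbP^1_S$.
The inverse image of the zero section is supported on $Z$.
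In particular $t$ is quasi-finite at the points of $Z$.

Remove from $\bbA^1_S$ the images of $\bar{U}\setminus U$ and of the closed set where $t$ is not quasi-finite.
What remains is an open set $T$ containing the zero section.
We have $t^{-1}(T)\subset U$, and $t^{-1}(T)\to T$ is proper and quasi-finite, hence finite.
\end{proof}

\subsection{Proof of Theorem \ref{Th:Noether}}

In \cite{Lev06,Kai}, one first fibers $U$ in curves and then henselizes the base of the fibration to obtain a divisor finite over it.
We reverse the order.
The divisor is fixed first, and the fibration is constructed so that the divisor is finite over its base.

\paragraph{Step 1.}
Assume that $S$ is noetherian and that $f_1,\dots ,f_n$ is a regular sequence at every point of $Z$.
We use induction on $n$, the case $n=0$ being trivial.

Let $H\subset U$ be the zero scheme of $f_1$.
By induction there are an open subset $H'\subset H$ containing $Z$ and a finite morphism $t'\colon H'\to T'\subset \bbA^{n-1}_S$ as in the theorem.
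Choose a principal open neighborhood $U_0$ of $Z$ in $U$ such that $U_0\cap H\subset H'$ and $f_1$ is not a zero divisor on $U_0$.
The coordinates of $t'|_{U_0\cap H}$ extend to the affine scheme $U_0$, and give a morphism $p\colon U_0\to \bbA^{n-1}_S$.

By Remark \ref{Rem:shrink}, there is a principal open neighborhood $T''\subset T'$ of the zero section with $t'^{-1}(T'')\subset U_0$.
Put $U_1=p^{-1}(T'')$.
This scheme is affine, and
\begin{equation*}
U_1\cap H=t'^{-1}(T'')
\end{equation*}
is finite over $T''$.

Apply Lemma \ref{Lem:one-equation} to $p\colon U_1\to T''$ and $f_1$.
We obtain an open neighborhood $U'$ of $U_1\cap H$ and a finite morphism $t=(t_1,p)$ from $U'$ to an open subset $T\subset \bbA^1\times T''$ containing $\{ 0\} \times T''$.
The zero set of $t_1$ is $U_1\cap H$.
Therefore the zero set of $t$ equals that of $t'$, which is $Z$.

\paragraph{Step 2.}
In general, write $S=\Spec (B)$ and let $x_1,\dots ,x_r$ generate $\cO(U)$ over $B$.
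Since $Z$ is finite over $S$, there are relations
\begin{equation*}
P_i(x_i)=\sum _j f_j\, Q_{ij}(x_1,\dots ,x_r)\qquad (1\le i\le r),
\end{equation*}
where $P_i$ and $Q_{ij}$ are polynomials over $B$ and $P_i$ is monic.
Let $B_0\subset B$ be the subring generated by their coefficients, and set
\begin{equation*}
A_0=B_0[X_1,\dots ,X_r,Y_1,\dots ,Y_n]\Big/ \Big( P_i(X_i)-\sum _jY_jQ_{ij}(X)\Big) _{1\le i\le r}.
\end{equation*}
The ring $A_0/(Y_1,\dots ,Y_n)$ is finite over $B_0$.
In the polynomial ring, the $Y_j$ followed by the $r$ relations form a regular sequence, because the $P_i$ are monic in distinct variables.
Regular sequences in a noetherian local ring can be permuted.
So $Y_1,\dots ,Y_n$ is a regular sequence on $\Spec (A_0)$ at every point of its zero scheme, and Step 1 applies to $A_0$ over $B_0$.

Now $U$ is a closed subscheme of $\Spec (A_0\otimes _{B_0}B)$, with $Y_j$ restricting to $f_j$.
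The conclusion of the theorem is preserved by base change and by passage to a closed subscheme.
This completes the proof. \qed

\subsection{Application to models}

We return to the notation of \S \ref{Sec:prelim}.

\begin{proposition}\label{Prop:sufficient}
Let $U$ be a model of $F$ with $U_k\neq \emptyset$.
Let $Z\subset U$ be a closed subscheme which is finite over $R$, meets every irreducible component of $U_k$, and is defined by $n$ equations in an affine open neighborhood.
Then $V(U)$ has the uniqueness property.
\end{proposition}

\begin{proof}
Theorem \ref{Th:Noether} and Remark \ref{Rem:shrink} give an affine open neighborhood $U'$ of $Z$ and a finite morphism $t\colon U'\to D(g)\subset \bbA^n_R$ with $g(0)=1$.
We have $V(U')=V(U)$.
Since $F$ is algebraic over $K(t)$, the tuple $t$ is a transcendence basis.

Let $w\in V_t$.
The reduction of $g$ is non-zero, so $\cO_w$ contains $R[t,1/g(t)]$.
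It then contains the integral extension $\cO(U')$, and $w\in V(U')$.

Conversely, let $w\in V(U')$.
The image of $\cO(U')$ in $\kappa (w)$ has transcendence degree $n$, and it is algebraic over the field generated over $k$ by the residues of $t_1,\dots ,t_n$.
These residues are therefore algebraically independent, and $w\in V_t$.
\end{proof}

\begin{remark}\label{Rem:local}
If $R$ is a discrete valuation ring, it suffices that the ideal $I$ of $Z$ be generated by $n$ elements at each closed point of $Z$.
Indeed, there are finitely many such points.
By the Chinese remainder theorem and Nakayama's lemma, some $n$ elements of $I$ generate it at all of them, hence on a principal neighborhood of $Z$.
In particular the condition on equations holds if $U$ is regular and $Z$ is regular, finite and flat over $R$, because $U$ has dimension $n+1$ at the closed points of $Z$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
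\section{Henselian and global cases}\label{Sec:special}

\subsection{Henselian fields}

\begin{theorem}\label{Th:henselian}
If $(K,v)$ is henselian, then $F/K$ has the uniqueness property.
\end{theorem}

\begin{proof}
Write the given set as $V(U)$ by Lemma \ref{Lem:model}, and choose a closed point on each component of $U_k$.
By prime avoidance, there are $f_1,\dots ,f_n\in \cO(U)$ which vanish at these points and have only finitely many common zeros on $U_k$.
As $R$ is henselian, their zero scheme is a disjoint union $Z\sqcup Z'$ with $Z$ finite over $R$ and $Z'_k=\emptyset$ \cite[IV${}_4$ 18.5.11]{EGA}.
Some principal open subset of $U$ contains $Z$ and misses $Z'$.
So Proposition \ref{Prop:sufficient} applies to $Z$.
\end{proof}

\subsection{Global fields}

We use Rumely's theorem in the following form.

\begin{theorem}[\cite{Rum86}, \cite{MB89}]\label{Th:Rumely}
Let $R$ be the valuation ring of a non-archimedean place of a global field.
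Let $C$ be an irreducible separated $R$-scheme of finite type which surjects onto $\Spec (R)$ and has geometrically irreducible generic fiber.
Then $C$ contains an integral closed subscheme which is finite and surjective over $R$.
\end{theorem}

\begin{theorem}\label{Th:global}
Let $K$ be a global field and $v$ a non-archimedean place.
If $K$ is algebraically closed in $F$, then $F/K$ has the uniqueness property.
\end{theorem}

\begin{proof}
Write the given set as $V(U)$ for a regular model $U=\Spec (A)$.
Its generic fiber is geometrically irreducible.
Let $\pi$ be a uniformizer of $R$.

Fix a component $E$ of $U_k$, with its reduced structure, and a regular closed point $z$ of $E$.
Choose $y,f_1,\dots ,f_n\in A$ forming a regular system of parameters at $z$, with $y$ a local equation of $E$.
Choose generators $a_0=1,a_1,\dots ,a_r$ of $A$ which include the $f_i$.
We still have a regular system of parameters after replacing $f_i$ by $f_i+\pi ^2\sum _lc_{il}a_l$ with $c_{il}\in R$, and these elements are Zariski dense in the $K$-span of the $a_l$.
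By Bertini's irreducibility theorem \cite[Th.\ 6.3]{Jou83}, applied $n-1$ times, we may thus assume that the zero scheme $C$ of $f_1,\dots ,f_{n-1}$ has geometrically irreducible generic fiber.

The ring $\cO_{C,z}$ is regular of dimension $2$.
In it $\pi$ is a unit times a power of the parameter $y$, so $\pi \neq 0$.
Let $C^\circ \subset C$ be a connected regular open neighborhood of $z$ which meets no component of $U_k$ other than $E$.
Theorem \ref{Th:Rumely} gives an integral closed subscheme $Z_E\subset C^\circ$, finite and surjective over $R$.
It is a divisor on the regular surface $C^\circ$.
Hence it is locally defined by $n$ equations in $U$.

The $Z_E$ are closed in $U$.
They are pairwise disjoint, since the closed points of $Z_E$ lie on $E$.
We conclude by applying Proposition \ref{Prop:sufficient} and Remark \ref{Rem:local} to their union.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
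\section{Moving lemma for effective zero-cycles}\label{Sec:moving}

In this section $\Omega$ is an algebraically closed field of characteristic zero, and $X$ is a smooth connected projective $\Omega$-variety of dimension $n\ge 1$.

\begin{theorem}\label{Th:moving}
Let $x_1,\dots ,x_s$ be non-zero effective zero-cycles on $X$ which are pairwise rationally equivalent, and let $b_1,\dots ,b_s\in \Omega$ be distinct.
Then there are an integer $M\ge 1$, an open subset $T\subset \bbA^1_\Omega$ containing the $b_j$, a finite flat morphism $\Delta \to T$ and a morphism $\rho \colon \Delta \to X$ such that
\begin{equation*}
\rho _*[\Delta _{b_j}]=Mx_j \qquad (1\le j\le s)
\end{equation*}
as zero-cycles.
\end{theorem}

Let $O$ be the semi-local ring of $\bbA^1_\Omega$ at the points $b_j$, and put $B=\Spec (O)$.
It suffices to construct $\Delta$ over $B$, since it will then spread out to some $T$.
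When a point $b_j$ is fixed, we write $\sigma$ for the affine coordinate of $\bbA^1$ centered at it.

We start from a family with signs.
We then place it on a family of smooth curves in such a way that the points which cancel on $X$ already cancel on the curves.
After that, a multiple is made effective by the Riemann-Roch theorem.

\subsection{A family with signs}

\begin{lemma}\label{Lem:signs}
There are a finite \'etale morphism $\Gamma \to B$ of some degree $r$, a morphism $\nu \colon \Gamma \to X$ and a locally constant function $m\colon \Gamma \to \bbZ$ with the following properties.
\begin{enumerate}[(1)]
\item $\sum _{P\in \Gamma _{b_j}}m(P)[\nu (P)]=x_j$ for every $j$.
\item $\nu ^*\fm _{\nu (P)}\subset \fm _P^{\,r}$ for every closed point $P\in \Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge 2$ write
\begin{equation*}
x_j-x_1=\sum _l (\nu _{jl})_*\operatorname{div}(h_{jl}),
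\end{equation*}
where $\nu _{jl}\colon C_{jl}\to X$ are morphisms from smooth connected projective curves and the $h_{jl}\colon C_{jl}\to \bbP^1$ are non-constant.
Put $y_j=\sum _l(\nu _{jl})_*h_{jl}^*[\infty ]$.
Choose a rational function $\varphi _j$ on $\bbA^1$ with a zero at $b_j$ and a pole at $b_i$ for every $i\neq j$.

For an integer $e\ge 1$, let $\Gamma$ be the disjoint union of the following schemes:
\begin{itemize}
\item for each pair $(j,l)$, the normalization of the pull-back of $h_{jl}$ along $\varphi _j^{\,e}\colon B\to \bbP^1$ (the $e$-th power of $\varphi _j$), with $m=1$ and with the map to $X$ induced by $\nu _{jl}$;
\item for each point of the cycle $x_1-\sum _{j\ge 2}y_j$, a copy of $B$ mapping constantly to that point, with $m$ equal to its coefficient.
\end{itemize}
Normalizing a reduced curve which is finite and flat over $B$ does not change the images in $X$ of its fiber cycles.
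So the components with index $j$ contribute $x_j-x_1+y_j$ at $b_j$, and $y_j$ at every other $b_i$.
The total fiber cycle at $b_j$ is therefore $x_j$, for all $j\ge 1$.

The degree $r$ of $\Gamma \to B$ does not depend on $e$.
We may therefore take $e=re_0$, where $e_0$ is a common multiple of the ramification indices of the $h_{jl}$ over $0$ and $\infty$.

Consider a point of $C_{jl}$ over $0$ or $\infty$, with ramification index $a$ and a suitable formal parameter $\tau$.
Near this point, the pull-back has the formal equation $\tau ^a=(\text{unit})\cdot \sigma ^{e'}$, where $e'$ is a positive multiple of $e$.
Its normalization consists of $a$ branches $\tau =(\text{unit})\cdot \sigma ^{e'/a}$.
These are \'etale over $B$, which gives (1).
Since $e'/a\ge r$, we also get (2).
\end{proof}

\subsection{Gluing the points which cancel}

\begin{lemma}\label{Lem:plane}
There is an element $\lambda \in \cO(\Gamma )$ such that the closed subscheme $Z=\Spec (O[\lambda ])$ of $\bbA^1_B$ has the following properties.
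\begin{enumerate}[(1)]
\item The finite morphism $\Gamma \to Z$ is an isomorphism over the generic point of $B$.
\item The morphism $\nu$ factors through a morphism $Z\to X$.
\item For every $j$, the map $Z_{b_j}\to X$ is injective on points.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose pairwise distinct constants $c(y)\in \Omega$ indexed by the images $y\in X$ of the closed points of $\Gamma$.
Choose also pairwise distinct constants $c'(P)\in \Omega$ indexed by the closed points $P$ themselves.
By the Chinese remainder theorem there is $\lambda$ with
\begin{equation*}
\lambda \equiv c(\nu (P))+c'(P)\,\sigma \pmod{\fm _P^2}\qquad \text{for all }P.
\end{equation*}

Fix $j$ and complete at $b_j$.
The ring $\cO(\Gamma )$ becomes $\prod _{P\in \Gamma _{b_j}}\Omega [[\sigma ]]$, and $O[\lambda ]$ becomes the $\Omega [[\sigma ]]$-subalgebra $\Lambda$ generated by $\lambda =(\lambda _P)_P$.
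For $P\neq Q$, the difference $\lambda _P-\lambda _Q$ is a unit if $\nu (P)\neq \nu (Q)$, and has order one otherwise.
In particular the $\lambda _P$ are distinct, which proves (1).
It also follows that the points of $Z_{b_j}$ correspond bijectively to those of $\nu (\Gamma _{b_j})$.
So (3) will follow from (2).

The complete semi-local ring $\Lambda$ is a product of local rings.
It therefore contains, for each $y$, the idempotent supported at the points $P$ with $\nu (P)=y$.
Moreover, the element $\prod _{Q\neq P}(\lambda -\lambda _Q)$ of $\Lambda$ has order at most $r-1$ in the factor $P$ and is zero in the other factors.
Hence
\begin{equation*}
\sigma ^{r-1}\prod _P\Omega [[\sigma ]]\subset \Lambda .
\end{equation*}

Let $X^\circ \subset X$ be an affine open subset containing the images of the closed points of $\Gamma$; it contains $\nu (\Gamma )$.
For $g\in \cO(X^\circ )$, Lemma \ref{Lem:signs}(2) gives $\nu ^*g\equiv g(\nu (P))$ modulo $\sigma ^r$ in the factor $P$.
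By the previous paragraph, $\nu ^*g\in \Lambda$.
This holds for every $j$, so $\nu ^*g\in O[\lambda ]$.
This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{Th:moving}}

Put $Y=X\times \bbP^1$, of dimension $n+1$, and fix a projective embedding of $Y$.
The morphism $Z\to X$ and the function $\lambda$ embed $Z$ as a closed subscheme of $Y\times B$.
It is flat over $B$.
Each fiber $Z_{b_j}$ is isomorphic to a subscheme of $\bbA^1$, so its tangent spaces have dimension at most one.

On a smooth projective variety of dimension $\ge 2$, a general hypersurface section of large degree containing such a finite subscheme is smooth, cf.\ \cite{AK79}.
[Bertini's theorem applies away from the subscheme.
At each of its points, some member is smooth because of the bound on the tangent spaces.]
Moreover, by the flatness of $Z$ and Serre's vanishing theorem, the map
\begin{equation*}
H^0(Y\times B,\mathcal{I}_Z(d))\to \prod _jH^0(Y,\mathcal{I}_{Z_{b_j}}(d))
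\end{equation*}
is surjective for large $d$.
We can thus choose successively $n$ hypersurfaces of $Y\times B$ containing $Z$, such that the closed fibers $\mathcal{C}_{b_j}$ of their intersection $\mathcal{C}$ are smooth curves.
These curves are connected, being complete intersections of ample divisors.
By the Jacobian criterion and properness, $\mathcal{C}$ is smooth over $B$.

For each connected component $\Gamma _i$ of $\Gamma$, let $Z_i\subset \mathcal{C}$ be its image.
Consider the divisor
\begin{equation*}
D=\sum _i m(\Gamma _i)\,Z_i
\end{equation*}
on the regular surface $\mathcal{C}$.
Since $\Gamma _i\to Z_i$ is finite and birational, the restriction $D_j$ of $D$ to $\mathcal{C}_{b_j}$ is the push-forward of $\sum _{P\in \Gamma _{b_j}}m(P)[P]$.
Its image in $X$ is $x_j$.
As $D_j$ is supported on $Z_{b_j}$, Lemma \ref{Lem:plane}(3) shows that {\em $D_j$ is effective}.
Its degree $\deg (x_j)$ is positive.

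Take $M$ so large that $H^1(\mathcal{C}_{b_j},\cO(MD_j))=0$ for all $j$.
By cohomology and base change, the map
\begin{equation*}
H^0(\mathcal{C},\cO(MD))\to \prod _jH^0(\mathcal{C}_{b_j},\cO(MD_j))
\end{equation*}
is surjective.
Choose a section whose restriction to $\mathcal{C}_{b_j}$ has divisor $MD_j$ for every $j$.
Its zero scheme $\Delta$ is a relative effective Cartier divisor, hence finite and flat over $B$.
The projection $\rho \colon \Delta \to X$ satisfies $\rho _*[\Delta _{b_j}]=Mx_j$.
This completes the proof. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General case}\label{Sec:general}

In this section, $K$ has characteristic zero and $v$ is discrete with infinite perfect residue field $k$.
Fix an extension $\bar{v}$ of $v$ to $\bar{K}$, with valuation ring $\bar{R}$.
Let $X$ be a smooth projective geometrically connected $K$-variety of dimension $n\ge 1$, and let $F=K(X)$.
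Recall from \S \ref{Sec:discrete} that every finite non-empty set of constant reductions comes from a model as in the next statement.

\begin{theorem}\label{Th:criterion}
Let $U$ be a regular model of $F$ such that $U_k\neq \emptyset$ and $U_K$ is open in $X$.
The following are equivalent.
\begin{enumerate}[(a)]
\item $V(U)$ has the uniqueness property.
\item $U$ contains a closed subscheme which is finite and flat over $R$ and meets every component of $U_k$.
\item There is an effective zero-cycle $x$ on $X_{\bar{K}}$, supported in $U(\bar{R})$, whose reduction meets every component of $U_k$ and whose class in $\CH_0(X_{\bar{K}})\otimes \bbQ$ is fixed by $\Gal (\bar{K}/K)$.
\end{enumerate}
\end{theorem}

\subsection{Equivalence of (a) and (b)}

The subscheme in (b) need not be defined by $n$ equations.
We get around this by embedding its normalization in $U\times \bbA^N$, a device used by Gabber, Liu and Lorenzini in their moving lemma \cite[\S 2]{GLL13}.
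The next lemma allows us to come back to $U$.
Note that $U\times \bbA^N$ is a regular model of a purely transcendental extension of $F$.

\begin{lemma}\label{Lem:descent}
Suppose that $V(U\times \bbA^N)$ has the uniqueness property for some $N\ge 0$.
Then $U$ contains a {\em regular} closed subscheme which is finite and flat over $R$ and meets every component of $U_k$.
\end{lemma}

\begin{proof}
Put $d=n+N$.
By Lemma \ref{Lem:projective}, there is a projective $R$-scheme $\cX$ which shares with $U\times \bbA^N$ an open subscheme $W$ containing the generic points of both special fibers.
Let $p\colon W\to U$ be the projection.
Fix a projective embedding of $\cX$, and put $Y=(\cX_k)_{\mathrm{red}}$.
This scheme has pure dimension $d$, and it is generically smooth because $k$ is perfect.

For $d$ general linear forms over $k$, their zero scheme in $Y$ has the following properties.
\begin{itemize}
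\item It is finite and reduced, lies in $W$ and in the smooth locus of $Y$, and meets every component of $Y$.
\item Its geometric points have pairwise distinct images under $p$.
\end{itemize}
The first is Bertini's theorem for hyperplane sections.
For the second, the pairs of distinct geometric points of $W_k$ with the same image form a family of dimension at most $n+2N$.
Vanishing at such a pair imposes $2d>n+2N$ conditions on the forms.

Since $k$ is infinite, such forms exist.
Lift them to $R$, and let $Z\subset \cX$ be their zero scheme.
It is proper over $R$ with finite special fiber, hence finite over $R$.
Its closed points lie in $W$, so $Z\subset W$.

Let $z$ be a closed point of $Z$, and let $y$ be an equation of $(U_k)_{\mathrm{red}}$ at $p(z)$.
Then $y$ defines $Y$ near $z$.
Together with the $d$ linear forms, it generates the maximal ideal of the regular local ring $\cO_{W,z}$, which has dimension $d+1$.
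Hence $\cO_{Z,z}$ is a discrete valuation ring with uniformizer $y$.
So $Z$ is regular, and it is flat over $R$.

The finite morphism $p\colon Z\to U$ is injective on the geometric points of the special fiber.
As $k$ is perfect, it is injective on closed points and induces isomorphisms of their residue fields.
Since the uniformizers $y$ come from $U$, Nakayama's lemma shows that it is a closed immersion.
\end{proof}

Lemma \ref{Lem:descent} with $N=0$ shows that (a) implies (b).

Conversely, let $Z$ be as in (b), and let $\tilde{Z}$ be the normalization of $Z_{\mathrm{red}}$.
It is regular, finite and flat over $R$.
Choose a closed immersion $\tilde{Z}\to \bbA^N_R$.
Then $\tilde{Z}\to U\times \bbA^N$ is a closed immersion whose image meets every component of the special fiber.
By Proposition \ref{Prop:sufficient} and Remark \ref{Rem:local}, the set $V(U\times \bbA^N)$ has the uniqueness property.
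Lemma \ref{Lem:descent} now gives a regular subscheme of $U$.
A second application of Proposition \ref{Prop:sufficient} and Remark \ref{Rem:local} yields (a).

\subsection{Equivalence of (b) and (c)}

If $Z$ is as in (b), then the cycle $x=[Z_{\bar{K}}]$ satisfies (c).

Conversely, let $x$ be as in (c).
As in the proof of Rumely's theorem in \cite{MB89}, we shall apply weak approximation to a rational family of effective cycles.
Here the family is provided by Theorem \ref{Th:moving}.

After replacing $x$ by a multiple, we may assume that its Galois conjugates $x_1,\dots ,x_s$ are rationally equivalent.
All of them are supported in $U_{\bar{K}}$.
Apply Theorem \ref{Th:moving} over $\bar{K}$ to obtain $M$, $T$, $b_j$, $\Delta$ and $\rho$.
Shrinking $T$ around the $b_j$, we may assume that $\rho (\Delta )\subset U_{\bar{K}}$.
These data, and the points of the $x_j$, are defined over a finite Galois extension $L/K$.
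From now on we regard them over $L$.

Write $U=\Spec (A)$.
For each component $E$ of $U_k$, choose $e_E\in A$ which reduces to $1$ on $E$ and to $0$ on the other components.
Let $G\subset A$ be a finite set of generators over $R$ which contains all the $e_E$.
The module $\cO(\Delta )$ is free over the principal ideal domain $\cO(T)$.
For $a\in G$ and $b\in T(L)$, let $\chi _{a,b}\in L[\xi ]$ be the characteristic polynomial of $\rho ^*a$ acting on $\cO(\Delta _b)$.
Its coefficients are regular functions of $b$.
The roots of $\chi _{a,b_j}$ are the values of $a$ at the points of $x_j$.

Let $u$ be an extension of $v$ to $L$.
Choose $\gamma \in \Gal (\bar{K}/K)$ with $u=(\bar{v}\circ \gamma )|_L$, and define $j(u)$ by $x_{j(u)}=\gamma ^{-1}x$.
By the assumptions on $x$, the following conditions hold for $b=b_{j(u)}$.
\begin{enumerate}[(1)]
\item For every $a\in G$, the coefficients of $\chi _{a,b}$ lie in $\cO_u$.
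\item For every $E$, the reduction of $\chi _{e_E,b}$ at $u$ is not a power of $\xi$.
\end{enumerate}
These conditions are open for the $u$-adic topology of $T(L)$.
There are finitely many $u$, and they are pairwise independent.
By weak approximation, there is $b\in T(L)$ which satisfies (1) and (2) for all $u$ simultaneously.

By (1), the image of each $a\in G$ in $\cO(\Delta _b)$ is integral over $R$.
So the image of $A\to \cO(\Delta _b)$ is a finite torsion-free $R$-algebra.
It defines a closed subscheme $Z\subset U$ which is finite and flat over $R$.
By (2), no $e_E$ is nilpotent on $Z_k$.
Hence $Z$ meets every $E$, and (b) holds.
This completes the proof of Theorem \ref{Th:criterion}. \qed

\begin{corollary}\label{Cor:trivial}
If $\CH_0(X_{\bar{K}})\otimes \bbQ =\bbQ$, for instance if $X_{\bar{K}}$ is rationally connected, then $K(X)/K$ has the uniqueness property.
\end{corollary}

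\begin{proof}
Every class is Galois invariant.
So it suffices to find, for $U$ as in Theorem \ref{Th:criterion}, a point of $U(\bar{R})$ reducing to a given closed point $z\in U_k$.
Lift a system of parameters of $\cO_{U_k,z}$ to $\cO_{U,z}$.
Its zero scheme has a one-dimensional component which dominates $\Spec (R)$.
The function field of this component is finite over $K$ and carries an extension of $v$ centered at $z$.
Embedding this valued field in $(\bar{K},\bar{v})$ gives the required point.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The converse statement}\label{Sec:converse}

We show that the hypothesis of Corollary \ref{Cor:trivial} cannot be weakened if the valued field is allowed to vary.

\begin{theorem}\label{Th:CH0}
Let $X$ be a smooth projective geometrically connected variety of dimension $n\ge 1$ over a field $k_0$ of characteristic zero.
The following are equivalent.
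\begin{enumerate}[(i)]
\item $\CH_0(X_\Omega )\otimes \bbQ =\bbQ$ for every algebraically closed field $\Omega \supset k_0$.
\item For every field $K\supset k_0$ with a discrete valuation trivial on $k_0$, the extension $K(X)/K$ has the uniqueness property.
\item For every such $K$, every single constant reduction of $K(X)/K$ is the only extension of some Gauss valuation.
\end{enumerate}
\end{theorem}

\begin{proof}
The residue fields in question have characteristic zero, so (i) implies (ii) by Corollary \ref{Cor:trivial}.
Clearly (ii) implies (iii).

Assume (iii).
Choose a hypersurface in $\bbA^{n+1}_{k_0}$ birational to $X$, and let $R$ be the local ring of $\bbA^{n+1}_{k_0}$ at the generic point of this hypersurface.
Its fraction field $K$ is purely transcendental over $k_0$, and its residue field is $k=k_0(X)$.

Let $\delta \in X(k)$ be the point given by the generic point of $X$.
We view it as a closed point of the regular scheme $X_R$ and blow it up.
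The exceptional divisor $E\cong \bbP^n_k$ defines a constant reduction $w$ of $K(X)/K$.
Let $U$ be an affine open neighborhood of the generic point of $E$ which misses the strict transform of $X_k$.
This is a regular model with $V(U)=\{ w\}$.

By Theorem \ref{Th:criterion}, the scheme $U$ contains a non-empty closed subscheme which is finite and flat over $R$.
Its generic fiber is a zero-cycle $z$ on $X_K$ of some degree $d>0$.
The closure of $z$ in $X_R$ meets $X_k$ only at $\delta$.
So the specialization map $\CH_0(X_K)\to \CH_0(X_k)$ of \cite[\S 20.3]{Ful} sends $z$ to $d[\delta ]$.

Since $K/k_0$ is purely transcendental, the class of $z$ comes from some $z_0\in \CH_0(X)$.
Hence $d[\delta ]=(z_0)_k$ in $\CH_0(X_k)$.
Following Bloch and Srinivas \cite{BS83}, we spread this out to an equality
\begin{equation*}
d\cdot [\text{diagonal}]=[X\times z_0]+\Xi \qquad \text{in }\CH_n(X\times X),
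\end{equation*}
where $\Xi$ is supported on $X'\times X$ for a proper closed subset $X'\subset X$.

Every zero-cycle $\alpha$ on $X_\Omega$ is rationally equivalent to one disjoint from $X'_\Omega$.
Letting both sides act as correspondences, we obtain $d\alpha =\deg (\alpha )\,z_0$ in $\CH_0(X_\Omega )$.
This proves (i).
\end{proof}

\begin{remark}
For curves, condition (c) of Theorem \ref{Th:criterion} is a condition in the Jacobian.
In higher dimension the Albanese variety does not account for the obstruction.
A complex projective K3 surface has trivial Albanese variety, but it does not satisfy (i) by Mumford's theorem \cite{Mum69}.
For such a surface, the valuation $w$ constructed above is therefore not the only extension of any Gauss valuation.
\end{remark}

\end{document}
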